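\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Long-time quenched large deviations]{Long-time quenched large deviations for a tagged particle in a mean-field system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ mean-field diffusions on a torus in a frozen environment, and study the deviations of one particle over a long time $T$. In general they are not those of the nonlinear process. The population can follow an unstable invariant measure of the McKean-Vlasov flow at a cost per unit time that stays bounded as $N\to\infty$. Under a spectral dichotomy assumption, and for generic or regularly sampled disorder, we identify this cost as the sum of the positive Lyapunov exponents minus the entropy. This gives a pressure formula as soon as $T\gg\ln N$, and a large deviation principle for the velocity of a tagged particle when $T\gg N$. For the Kuramoto model with a frequency law close to a Dirac mass, we compute the cost for one oscillator to move against the majority, a question of Lu\c{c}on. A first-order transition appears: for $K\geq4$, conditioning a single oscillator on a sufficiently atypical velocity desynchronizes the whole population.
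\\[8pt]
2020 \textit{Mathematics Subject Classification: 60F10, 60K35, 37D35, 82C44}\\
\textit{Keywords: mean-field particle systems, quenched disorder, tagged particle, topological pressure, Kuramoto model.}
\end{abstract}
\maketitle

\section{The model and main results}

\subsection{One particle among disordered mean-field diffusions}
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\Omega\subset\mathbb R^{d'}$ be compact, and let $\beta:(\mathbb T^d\times\mathbb R^{d'})^2\to\mathbb R^d$ be smooth. We study the system
\begin{equation}\label{eq:sde}
\dd x_{i,t}=b[L_t](x_{i,t},\omega_i)\,\dd t+\dd B_{i,t},\qquad i=1,\dots,N,
\end{equation}
where the $B_i$ are independent Brownian motions and
\[
L_t=\frac1N\sum_{i=1}^N\delta_{(x_{i,t},\omega_i)},\qquad b[m](y)=\int\beta(y,y')\,m(\dd y').
\]
The disorder $\{\omega_i\}_{i\ge1}\subset\Omega$ is frozen, and $\mu_N:=\frac1N\sum_{i\le N}\delta_{\omega_i}$ converges weakly to a law $\mu$. No reversibility is assumed. The main example is the Kuramoto model
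\begin{equation}\label{eq:kur}
\dd x_{i,t}=\omega_i\,\dd t-\frac KN\sum_{j=1}^N\sin(x_{i,t}-x_{j,t})\,\dd t+\dd B_{i,t}.
\end{equation}
On bounded time intervals, $L_t$ follows the McKean-Vlasov equation
\begin{equation}\label{eq:mv}
\partial_tm_t=\tfrac12\Delta m_t-\Div(b[m_t]m_t).
\end{equation}
Here and below, $\nabla$, $\Div$ and $\Delta$ act on $x$ only.

Lu\c{c}on \cite{Luc} proved a quenched large deviation principle (LDP) around \eqref{eq:mv}, at speed $N$ and for a fixed horizon. He then asked \cite[\S1.5.3]{Luc} how difficult it is for one oscillator of frequency $-1$ to move against a majority of frequency $+1$, and how the behavior of that oscillator relates to that of the population.

Propagation of chaos suggests replacing $L_t$ by a stable solution of \eqref{eq:mv}, and computing the deviations of one diffusion in that field. Over long times this can be wrong. To keep the population on an \emph{unstable} solution, one only has to stop fluctuations of size $N^{-1/2}$ from growing. The probability of this decays at a rate that is bounded in $N$, so it competes with the deviations of a single particle. Our purpose is to solve this competition exactly.

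\subsection{Notation and assumptions on the model}
\subsubsection{The McKean-Vlasov semiflow}
We write $\mathcal M(\cdot)$ for the set of probability measures, with the weak topology. After modifying $\beta$ away from $\Omega$, we regard $\mathbb T^d\times\Omega$ as a subset of a flat torus $\mathbb X$. Fix an integer $s>3+\frac12\dim\mathbb X$, and let $\|\cdot\|$ be the norm of $H=H^{-s}(\mathbb X)$. Then $\Y=\mathcal M(\mathbb T^d\times\Omega)$ is a compact convex subset of $H$.

Let $\Y_\nu\subset\Y$ be the set of measures with disorder marginal $\nu$. Let $H_0\subset H$ be the space of distributions that vanish on functions of $\omega$ alone. With $u$ the uniform law on $\mathbb T^d$, put $\|\nu-\nu'\|=\|u\otimes(\nu-\nu')\|$.

Equation \eqref{eq:mv} defines a continuous semiflow $m_t=\Phi_tm$ on $\Y$, which preserves each $\Y_\nu$. Its linearization $A_t(m):\eta_0\mapsto\eta_t$ is given by
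\begin{equation}\label{eq:lin}
\partial_t\eta_t=\tfrac12\Delta\eta_t-\Div(b[m_t]\eta_t)-\Div(b[\eta_t]m_t),
\end{equation}
and preserves $H_0$.

Let $\mathcal I_\nu$ be the set of $(\Phi_t)$-invariant probability measures on $\Y_\nu$. For $\Pi\in\mathcal I_\nu$, let $h(\Pi)$ be the Kolmogorov-Sinai entropy of $\Phi_1$. The mean sum of the positive Lyapunov exponents is
\[
\lambda^+(\Pi)=\lim_{t\to\infty}\frac1t\int\chi_t\,\dd\Pi,\qquad \chi_t(m)=\sum_{j\ge1}\ln^+\sigma_j\big(A_t(m)|_{H_0}\big).
\]
Here $\sigma_j(A)=\inf\{\|A-A'\|:\operatorname{rank}A'<j\}$ are the singular values. The limit is taken along the multiples of the integer $t_0$ of Lemma~\ref{lem:sv}.

\subsubsection{The dichotomy assumption}
A $\rho$-pseudo-orbit of a map $f$ is a sequence with $\|y_{j+1}-f(y_j)\|\le\rho$. The chain recurrent set $\R=\R_\mu$ consists of the points that lie, for every $\rho>0$, on a periodic $\rho$-pseudo-orbit of $\Phi_1$ in $\Y_\mu$. It is compact, satisfies $\Phi_t\R=\R$, and carries every $\Pi\in\mathcal I_\mu$.

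\medskip\noindent\textbf{Assumption (H).} \emph{There are finite rank projections $Q(m)$ of $H_0$, continuous in $m\in\R$ and of constant rank along orbits, such that $A_t(m)Q(m)=Q(m_t)A_t(m)$. For some $a,c>0$ and every $\eps>0$, one has, uniformly in $m\in\R$ and $t\ge0$,}
\[
\|A_t(m)\eta\|\ge ce^{at}\|\eta\|\ \ \text{on }E^u(m):=\operatorname{Ran}Q(m),\qquad \|A_t(m)(1-Q(m))\|\le C_\eps e^{\eps t}.
\]

\begin{remark}
Neutral directions are allowed. Uniformly hyperbolic sets, chaotic or not, satisfy (H). So does any finite union of equilibria, periodic orbits and rotating waves, degenerate or not. Indeed, by Lemma~\ref{lem:flow} their monodromy operators have essential spectral radius less than $1$, and one takes for $Q$ the Riesz projection on the eigenvalues of modulus greater than $1$.
\end{remark}

\subsubsection{Observables}
Fix $\alpha\in\mathbb R^d$ and a continuous function $V:\mathbb T^d\times\Y\to\mathbb R$. With displacements measured in the lift to $\mathbb R^d$, set
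\[
\mathcal A_T=\alpha\cdot(x_{1,T}-x_{1,0})+\int_0^TV(x_{1,t},L_t)\,\dd t.
\]
Given a continuous path $\mathbf m$ in $\Y$, consider the test particle $\dd x_t=b[\mathbf m_t](x_t,\omega_1)\dd t+\dd B_t$, and put
\[
F_T(\mathbf m)=\ln\sup_{x_0}\EE_{x_0}\exp\Big(\alpha\cdot(x_T-x_0)+\int_0^TV(x_t,\mathbf m_t)\,\dd t\Big).
\]
We write $F_T(m)$ when $\mathbf m$ is the orbit of $m$. By Lemma~\ref{lem:F}, $\Lambda_{\alpha,V}(\Pi)=\lim_T\frac1T\int F_T\,\dd\Pi$ exists. The \emph{pressure} is
\begin{equation}\label{eq:pressure}
\mathcal P(\alpha,V)=\sup_{\Pi\in\mathcal I_\mu}\big\{\Lambda_{\alpha,V}(\Pi)+h(\Pi)-\lambda^+(\Pi)\big\}.
\end{equation}

\subsection{Main results}
We write $\PP_{\underline x}$ for the law of \eqref{eq:sde} started from $\underline x\in(\mathbb T^d)^N$.

\begin{theorem}\label{th:main}
There is a residual set $\mathcal G\subset\mathcal M(\Omega)$, depending only on $\beta$, with the following property. Assume (H), and assume that either $\mu\in\mathcal G$ or $\sqrt N\|\mu_N-\mu\|\to0$. If $T_N/\ln N\to\infty$, then
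\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac1{T_N}\ln\sup_{\underline x}\EE_{\underline x}\,e^{\mathcal A_{T_N}}=\mathcal P(\alpha,V).
\end{equation}
If $T_N/N\to\infty$, the supremum can be replaced by an infimum.
\end{theorem}

For $\mu\in\mathcal G$ the theorem applies to every sequence with $\mu_N\to\mu$, hence to almost every i.i.d.\ sample. The second alternative includes all systems without disorder that satisfy (H). The lower bound in \eqref{eq:main} does not use (H). Since $T_N$ may grow arbitrarily fast, the principal eigenvalue of the tilted $N$-particle generator also converges to $\mathcal P(\alpha,V)$.

Let $I_\Pi(v)=\sup_\alpha\{\alpha\cdot v-\Lambda_{\alpha,0}(\Pi)\}$ be the cost of the velocity $v$ for a test particle in the environment $\Pi$. Let $v_N=(x_{1,T_N}-x_{1,0})/T_N$.

\begin{theorem}\label{th:ldp}
Under the assumptions of Theorem~\ref{th:main}, let $T_N/N\to\infty$. For arbitrary initial conditions, $v_N$ satisfies a LDP at speed $T_N$, with the good convex rate function
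\begin{equation}\label{eq:rate}
I(v)=\inf_{\Pi\in\mathcal I_\mu}\big\{I_\Pi(v)+\lambda^+(\Pi)-h(\Pi)\big\}.
\end{equation}
\end{theorem}

\subsubsection{Going against the majority}
Consider \eqref{eq:kur} with $K>1$, and set $z(m)=\int e^{ix}\dd m$. Suppose that $\mu$ is weakly close to a Dirac mass. This covers frequencies with a small spread. It also covers frequencies $\pm1$ with a large majority of $+1$.

In this regime (Proposition~\ref{prop:kur}), $\R$ consists of two pieces:
\begin{itemize}
\item the incoherent state $u\otimes\mu$, whose positive exponents have a sum $\lambda_0$ close to $K-1$;
\item a stable synchronized wave, with speed $c$ and order parameter $|z|=r>0$.
\end{itemize}
Let $I_{\rm s}$ be the function $I_\Pi$ of the wave. It is the rate function predicted by propagation of chaos.

\begin{theorem}\label{th:kur}
Let $K>1$ and $\bar\omega\in\Omega$. There is a neighborhood $\mathcal O$ of $\delta_{\bar\omega}$ such that the following holds for every $\mu\in\mathcal O$, every disorder sequence with $\mu_N\to\mu$, every $T_N$ with $T_N/N\to\infty$, and all initial conditions. The velocity $v_N$ satisfies a LDP at speed $T_N$. Its rate function $I$ is the convex envelope of
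\[
\min\Big\{I_{\rm s}(v),\ \tfrac12(v-\omega_1)^2+\lambda_0\Big\}.
\]
If $K^2r^2\le4\lambda_0$, then $I=I_{\rm s}$.

If $K^2r^2>4\lambda_0$, which is the case throughout $\mathcal O$ when $K\ge4$, there are $0<v_*<v^*$ such that:
\begin{enumerate}
\item $I(v)=I_{\rm s}(v)$ for $|v-c|\le v_*$, and $I(v)<I_{\rm s}(v)$ otherwise.
\item $I$ is affine on each of the two intervals $v_*\le|v-c|\le v^*$.
\item $I(v)=\frac12(v-\omega_1)^2+\lambda_0$ for $|v-c|\ge v^*$.
\item Let $\vartheta(v)=\min\{1,(v^*-|v-c|)_+/(v^*-v_*)\}$. For every $v$, every $\eta>0$ and every small enough $\eps>0$,
\[
\PP\Big(\Big|\frac1{T_N}\int_0^{T_N}|z(L_t)|^2\dd t-r^2\vartheta(v)\Big|>\eta\ \Big|\ |v_N-v|<\eps\Big)\longrightarrow0.
\]
\end{enumerate}
\end{theorem}

Thus, when $|v-c|\ge v^*$, a condition on one oscillator makes all $N$ of them incoherent for most of the time.

\subsection{Links with the existing literature and perspectives}
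\subsubsection{Large deviations of mean-field systems}
The fixed-horizon theory is due to Dawson and G\"artner \cite{DG}. Disorder was treated in \cite{DPdH} (averaged) and \cite{Luc} (quenched). Joint limits in $N$ and $T$ have recently been obtained at speed $NT$ \cite{BS,Joint}. At that speed all invariant measures of \eqref{eq:mv} have zero cost, and a single particle is invisible. Theorem~\ref{th:main} gives the term of order $T$, which separates these measures. The synchronized waves of \eqref{eq:kur} are studied in \cite{BGP,GLP,LP}.

\subsubsection{Small random perturbations}
The functional $\lambda^+-h$ goes back to Bowen and Ruelle \cite{BR}. The closest earlier result is that of Kifer \cite{Kif}, who proved that principal eigenvalues converge to a topological pressure for a hyperbolic flow on a finite-dimensional manifold, perturbed by a small elliptic noise. The form of \eqref{eq:pressure} is modelled on his theorem. Related finite-dimensional asymptotics appear in \cite{DGM,LLM,Raq,BGL}.

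Here the phase space is infinite-dimensional, and the noise acting on $L_t$ is degenerate. Its central limit theorem holds on bounded time intervals, whereas the relevant events are exponentially unlikely. Our substitute for ellipticity is Lemma~\ref{lem:shift}: the noise can cancel the linearized mean-field feedback at a cost that does not grow with time. Covering and packing arguments then give the two bounds.

\subsubsection{What is not proved}
We do not treat unbounded disorder or non-compact state spaces. For widely spread frequencies the global dynamics of \eqref{eq:kur} is not analyzed here, and (H) remains an assumption. We also leave open the general case of i.i.d.\ disorder with $\mu\notin\mathcal G$. There, sample fluctuations may destroy an invariant measure, and we expect that the answer can depend on the sample.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects finite-time estimates and removes the tagged particle. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. Section~\ref{sec:ldp} concludes the proofs of Theorems~\ref{th:main} and~\ref{th:ldp}, and Section~\ref{sec:kur} treats the Kuramoto model. Two lemmas of a classical nature are proved in Appendix~\ref{app}.

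Constants $C$ may depend on the model and on $(\alpha,V)$. Any further dependence is shown by a subscript.

\section{Fluctuations and the test particle}\label{sec:prelim}

\subsection{The linearized flow}
Let $U_t(m)$ be the propagator of \eqref{eq:lin} with its last term deleted. It transports the laws of independent particles in the field $b[m_t]$.

\begin{lemma}\label{lem:flow}
The following estimates hold uniformly in $m,m'\in\Y$.
\begin{enumerate}
\item[(a)] $\|A_t(m)\|\le Ce^{Ct}$ on $H$ and on $H^{-s+1}$. For $t\le\tau$, the maps $\Phi_t$ and $A_t$ are $C_\tau$-Lipschitz, and $\|\Phi_tm'-\Phi_tm-A_t(m)(m'-m)\|\le C_\tau\|m'-m\|^2$.
\item[(b)] $\|U_t(m)\|\le C$ on $H$, and $\|U_t(m)\|\le Ce^{-t/C}$ on $H_0$.
\item[(c)] $A_t(m)-U_t(m)$ maps $H$ to $H^{-s+1}$ with norm at most $C_t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sv}
Let $t_0$ be an integer such that $\|U_t\|\le\frac18$ on $H_0$ for $t\ge t_0$. There are $k_0$ and $C_0$ such that, for all positive multiples $t$ of $t_0$ and all $m$:
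\begin{enumerate}
\item[(a)] $\sigma_{k_0}(A_t(m)|_{H_0})\le\frac14$.
\item[(b)] $\chi_t$ is continuous, subadditive along orbits, and at most $Ct$.
\item[(c)] The image of the unit ball of $H_0$ under $A_t(m)$ is covered by $C_0e^{\chi_t(m)}$ balls of radius $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sv}]
This is the argument used to bound dimensions of attractors \cite[Ch.~V]{Tem}. By Lemma~\ref{lem:flow}(c) and compactness of $H^{-s+1}\subset H$, we have $\sigma_j(A_{t_0})\le\frac17$ for large $j$, uniformly in $m$. Hence, for some $k_0$, $\|\wedge^{k_0}A_{t_0}\|=\sigma_1\cdots\sigma_{k_0}\le4^{-k_0}$. Norms of exterior powers are submultiplicative. This gives (a), and also (b), since $\chi_t=\max_{0\le k<k_0}\ln\|\wedge^kA_t\|$.

Finally, $A_t$ is within $\frac14$ of an operator of rank less than $k_0$ whose nonzero singular values are the leading ones of $A_t$. Covering the corresponding ellipsoid by balls of radius $\frac14$ gives (c).
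\end{proof}

\subsection{Gaussian fluctuations}
Let $\gamma_\tau^m$ be the centered Gaussian measure on $H_0$ under which $\langle\xi,\phi\rangle$ has variance
\begin{equation}\label{eq:cov}
\int_0^\tau\big\langle m_t,|\nabla A_{\tau-t}(m_t)^*\phi|^2\big\rangle\,\dd t,\qquad\phi\in H^s(\mathbb X).
\end{equation}
If $\xi\sim\gamma_\tau^m$ and $\zeta\sim\gamma_\ell^{m_\tau}$ are independent, then \eqref{eq:cov} shows that
\begin{equation}\label{eq:conv}
A_\ell(m_\tau)\xi+\zeta\sim\gamma^m_{\tau+\ell}.
\end{equation}

\begin{lemma}\label{lem:clt}
Fix $\tau$, and let $\xi_t=\sqrt N(L_t-\Phi_tL_0)\in H_0$. For every deterministic initial configuration, $\EE\exp(\sup_{t\le\tau}\|\xi_t\|)\le C_\tau$. The Prokhorov distance between the law of $\xi_\tau$ and $\gamma_\tau^m$ tends to $0$ as $N\to\infty$ and $\|L_0-m\|\to0$, uniformly in $m\in\Y$.
\end{lemma}

The constants of the next lemma do not depend on $\tau$.

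\begin{lemma}\label{lem:shift}
Let $a\in H_0$ with $\|a\|\le R$, and let $v=(A_\tau(m)-U_\tau(m))a$. For every Borel set $B$ and every $q>1$,
\[
\gamma_\tau^m(B)^q\le C_{q,R}\,\gamma_\tau^m(B+v).
\]
If $B=-B$, then $\gamma_\tau^m(B\pm v)\ge e^{-CR^2}\gamma_\tau^m(B)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Duhamel's formula gives
\[
\langle v,\phi\rangle=\int_0^\tau\big\langle m_t,\ b[U_t(m)a]\cdot\nabla A_{\tau-t}(m_t)^*\phi\big\rangle\,\dd t.
\]
Compare with \eqref{eq:cov} by the Cauchy-Schwarz inequality. The squared Cameron-Martin norm of $v$ is at most $\int_0^\infty\|b[U_ta]\|_\infty^2\dd t$, which is at most $CR^2$ by Lemma~\ref{lem:flow}(b). The first claim follows from the Cameron-Martin formula \cite{Bog} and H\"older's inequality. For the second, average that formula over $\pm v$ and use $\cosh\ge1$.
\end{proof}

\subsection{Removing the tagged particle}
\begin{lemma}\label{lem:girs}
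Let $\PP'$ be the Girsanov transform of $\PP$ by an adapted drift $g$, in any dimension, with $\int_0^T|g|^2\dd t\le\eps^2T$ and $0<\eps\le1$. If $Y\ge0$ satisfies $|\ln\EE Y^j|\le aT$ for $j=1,2$, then $\ln\EE'Y\le\ln\EE Y+C_a\eps T$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:girs}]
H\"older's inequality gives $\ln\EE'Y\le\frac1{1+\eps}\ln\EE Y^{1+\eps}+\eps T/2$. It also gives $\EE Y^{1+\eps}\le(\EE Y)^{1-\eps}(\EE Y^2)^\eps$.
\end{proof}

All the exponential functionals below satisfy the assumption on $Y$, because $b$ and $V$ are bounded.

\begin{lemma}\label{lem:F}
One has $|F_T|\le CT$. Replacing the supremum by an infimum changes $F_T$ by at most $C$, and
\begin{equation}\label{eq:add}
0\le F_T(\mathbf m)+F_{T'}(\mathbf m_{T+\cdot})-F_{T+T'}(\mathbf m)\le C.
\end{equation}
If $\sup_{t\le T}\|\mathbf m_t-\mathbf m'_t\|\le\delta$, then $|F_T(\mathbf m)-F_T(\mathbf m')|\le\varpi(\delta)T$, where $\varpi(0^+)=0$. Finally, $\Lambda=\Lambda_{\alpha,V}$ is well defined, affine and continuous, and $|\frac1T\int F_T\dd\Pi-\Lambda(\Pi)|\le C/T$.
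\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
By Girsanov's theorem, the expectation in $F_T$ is a Feynman-Kac functional with drift $b+\alpha$ and bounded potential $V+\alpha\cdot b+|\alpha|^2/2$. The transition densities over one unit of time are bounded above and below on the torus. This proves the first two claims, and the Markov property gives \eqref{eq:add}. The continuity estimate is Lemma~\ref{lem:girs}, together with the uniform continuity of $V$. The claims on $\Lambda$ follow from \eqref{eq:add}.
\end{proof}

Let $L'$ be the empirical measure of the system \eqref{eq:sde} formed by the particles $2,\dots,N$ alone.

\begin{lemma}\label{lem:red}
Uniformly in $\underline x,\underline x'$, with $o(1)\to0$ as $N\to\infty$,
\begin{align*}
|\ln\EE_{\underline x}e^{\mathcal A_T}-\ln\EE_{\underline x}e^{F_T(L')}|&\le C+o(1)T,\\
|\ln\EE_{\underline x}e^{\mathcal A_T}-\ln\EE_{\underline x'}e^{\mathcal A_T}|&\le C\sqrt{NT}\qquad(T\ge CN).
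\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Delete particle $1$ from the empirical measure, in $V$ and in all $N$ drifts. The drift vector changes by at most $CN^{-1/2}$ in Euclidean norm, so Lemma~\ref{lem:girs} applies in both directions. In the modified system, particle $1$ is a test particle in the field of $L'$. Conditioning on $L'$ gives the first bound.

For the second, the process $\underline x_t+(1-t)_+(\underline x'-\underline x)$ solves \eqref{eq:sde} from $\underline x'$, up to an extra drift with $\int|g|^2\dd t\le CN$. This shift changes $\mathcal A_T$ by at most $C$. Apply Lemma~\ref{lem:girs} again.
\end{proof}

Deleting one particle changes $\mu_N$ by $O(1/N)$, which affects none of our assumptions. After relabelling, it therefore suffices to study
\[
Z_{N,T}=\sup_{\underline x}\EE_{\underline x}\,e^{F_T(L)}.
\]

\section{The lower bound}\label{sec:lower}

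\subsection{Persistent invariant measures}
We use Shannon's rate-distortion function as an entropy at scale $\delta$. For an invariant measure $\Pi$, let
\[
h_\delta(\Pi)=\inf_{n\ge1}\frac1n\inf\ \mathsf I(m;Y_0,\dots,Y_{n-1}).
\]
Here $\mathsf I$ is the mutual information and $m\sim\Pi$. The inner infimum is over $\Y$-valued random variables with $\|Y_j-m_j\|\le\delta$ almost surely for all $j<n$. The quantity $h_\delta$ is nonincreasing in $\delta$, and is bounded by the logarithm of a covering number of $\Y$. Moreover
\begin{equation}\label{eq:hdelta}
\lim_{\delta\to0}h_\delta(\Pi)\ge h(\Pi).
\end{equation}
Indeed, let $\mathcal C$ be a finite partition with $\Pi$-null boundaries. The points $Y_j$ and $m_j$ lie in the same atom with probability $1-o_\delta(1)$. Fano's inequality then gives $\mathsf I\ge n(h(\Pi,\mathcal C)-o_\delta(1))$. Such partitions exist with arbitrarily small diameter, which proves \eqref{eq:hdelta}.

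\begin{definition}
A measure $\Pi\in\mathcal I_\mu$ is \emph{persistent} if, for every $h'<h(\Pi)$, there are $\delta>0$, laws $\nu_N$ and measures $\Pi_N\in\mathcal I_{\nu_N}$ such that
\[
\sqrt N\|\nu_N-\mu_N\|\to0,\qquad\Pi_N\to\Pi,\qquad\liminf_Nh_\delta(\Pi_N)\ge h'.
\]
\end{definition}

The last condition is empty when $h(\Pi)=0$.

\begin{lemma}\label{lem:pers}
There is a residual set $\mathcal G$ such that every $\Pi\in\mathcal I_\mu$ is persistent if $\mu\in\mathcal G$, or if $\sqrt N\|\mu_N-\mu\|\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pers}]
In the second case take $\Pi_N=\Pi$ and use \eqref{eq:hdelta}. For the first, let $\Gamma_\delta$ be the closure of
\[
\Gamma_\delta^0=\{(\nu,\Pi,t):\ \Pi\in\mathcal I_\nu,\ 0\le t\le h_\delta(\Pi)\}.
\]
It is compact, so its fibers depend upper semicontinuously on $\nu$. By Fort's theorem \cite{Fort}, such a compact-valued map is Hausdorff continuous on a residual set. Let $\mathcal G$ be the intersection of these sets over $\delta=1/k$.

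If $\mu\in\mathcal G$, then $(\mu,\Pi,h_\delta(\Pi))$ is a limit of points of $\Gamma_\delta$ lying over $\mu_N$. Approximate the $N$th point within $1/N$ by a point of $\Gamma_\delta^0$, and use \eqref{eq:hdelta}.
\end{proof}

The main result of the section is the following. It does not require (H).

\begin{proposition}\label{prop:lower}
If $\Pi$ is persistent and $T_N/\ln N\to\infty$, then
\[
\liminf_N\frac1{T_N}\ln Z_{N,T_N}\ge\Lambda(\Pi)+h(\Pi)-\lambda^+(\Pi).
\]
\end{proposition}

\subsection{Following a prescribed orbit}
Fix laws $\nu_N$ with $\sqrt N\|\nu_N-\mu_N\|\to0$. The set $\mathcal K_N=\bigcap_t\Phi_t\Y_{\nu_N}$ carries every element of $\mathcal I_{\nu_N}$.

\begin{lemma}\label{lem:init}
There is $R_0$ such that, for large $N$, one can find at most $N^C$ configurations whose empirical measures approximate every point of $\mathcal K_N$ within $R_0/\sqrt N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
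Use Lemma~\ref{lem:sv}(c) three times, together with Lemma~\ref{lem:flow}(a). The map $\Phi_{3t_0}$ sends a subset of $\Y_{\nu_N}$ of small diameter $\rho$ into a union of $C$ sets of diameter at most $\rho/2$. By iteration, $\mathcal K_N$ is covered by $N^C$ sets of diameter at most $N^{-1/2}$. It remains to approximate one point $m\in\mathcal K_N$.

Write $m=\Phi_tm'$ with $t$ arbitrarily large. Run $N$ independent particles with disorder $\omega_1,\dots,\omega_N$ in the field of the orbit of $m'$. Their empirical measure $\bar L$ satisfies $\EE\bar L_t-m=U_t(m')(\bar L_0-m')$. By Lemma~\ref{lem:flow}(b), this has norm at most $Ce^{-t/C}+C\|\mu_N-\nu_N\|$. Since $\EE\|\bar L_t-\EE\bar L_t\|^2\le C/N$, some realization of $\bar L_t$ is within $C/\sqrt N$ of $m$.
\end{proof}

\begin{lemma}\label{lem:tubelow}
There is $C_1$ with the following property. Fix $\delta>0$ and a multiple $\ell$ of $t_0$. For large $N$, all $m\in\Y_{\nu_N}$, all configurations with $\|L_0-m\|\le R_0/\sqrt N$, and all $T$,
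\[
\ln\PP\Big(\sup_{t\le T}\|L_t-m_t\|\le\delta\Big)\ge-C_\ell-\sum_{0\le j<T/\ell}\big(\chi_\ell(m_{j\ell})+C_1\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tubelow}]
Choose $R=R_\ell\ge R_0$ such that $\gamma_\ell^m(\|\zeta\|\le R/8)\ge\frac12$ for all $m$. Let $\tau=p\ell$, with $p$ to be chosen, and put
\[
\theta=\prod_{j<p}\big(2C_0e^{\chi_\ell(m_{j\ell})}\big)^{-1}.
\]
By \eqref{eq:conv}, $\gamma_\tau^m$ is the law of $\xi^{(p)}$, where $\xi^{(0)}=0$ and $\xi^{(j+1)}=A_\ell(m_{j\ell})\xi^{(j)}+\zeta_j$, with independent $\zeta_j\sim\gamma_\ell^{m_{j\ell}}$. With probability at least $2^{-p}$, all the $\zeta_j$ have norm at most $R/8$. On that event, Lemma~\ref{lem:sv}(c) and induction place $\xi^{(p)}$ in a deterministic union of $\prod_jC_0e^{\chi_\ell(m_{j\ell})}$ balls of radius $R/4$. One of these balls has measure at least $\theta$. By Anderson's inequality \cite{Bog}, so has the centered one.

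Suppose now that $\eta=\sqrt N(L_0-m)$ has norm at most $R$. Then $a=\eta-\sqrt N\,u\otimes(\mu_N-\nu_N)$ belongs to $H_0$, and $a=\eta+o(1)$. With $v=(A_\tau(m)-U_\tau(m))a$, Lemma~\ref{lem:flow}(a) gives
\[
\sqrt N(L_\tau-m_\tau)=\xi_\tau+v+U_\tau(m)a+o(1),\qquad\|U_\tau(m)a\|\le R/4.
\]
By Lemmas~\ref{lem:clt} and~\ref{lem:shift},
\[
\PP(\|\xi_\tau+v\|\le R/2)\ge\gamma_\tau^m(\|\xi+v\|\le R/4)-o(1)\ge e^{-CR^2}\theta-o(1).
\]
The constant $C$ does not depend on $p$, so we may fix $p\ge CR^2+1$. Then $\theta$ is bounded below, and all error terms are uniform in $m$. Also, $\sup_{t\le\tau}\|L_t-m_t\|\le\delta$ with probability $1-o(1)$. Hence, for large $N$,
\[
\PP\Big(\sup_{t\le\tau}\|L_t-m_t\|\le\delta,\ \|L_\tau-m_\tau\|\le R/\sqrt N\Big)\ge e^{-p}\theta.
\]
Iterating by the Markov property proves the lemma, with $C_1=1+\ln(2C_0)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
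We may assume that $T=T_N$ is an integer. Take $h'<h(\Pi)$ and the corresponding $\delta,\nu_N,\Pi_N$. We are free to decrease $\delta$.

Let $\bar\PP$ be the law of the path $L$ when the initial configuration is uniform among those of Lemma~\ref{lem:init}. Let $G_m=\{\sup_{t\le T}\|L_t-m_t\|\le\delta\}$, and consider the joint law
\[
\mathbf Q(\dd m,\dd L)=\Pi_N(\dd m)\,\bar\PP(\dd L\mid G_m).
\]
Write $\mathbf Q_2$ for its second marginal and $\mathcal H$ for relative entropy. The chain rule and Lemma~\ref{lem:tubelow} give
\begin{align*}
\mathsf I(m;L)+\mathcal H(\mathbf Q_2|\bar\PP)&=\mathcal H(\mathbf Q|\Pi_N\otimes\bar\PP)=-\int\ln\bar\PP(G_m)\,\Pi_N(\dd m)\\
&\le C\ln N+C_\ell+\frac T\ell\Big(\int\chi_\ell\,\dd\Pi_N+C_1\Big).
\end{align*}
By definition of $h_\delta$, we have $\mathsf I(m;L)\ge Th_\delta(\Pi_N)$. By the entropy inequality and Lemma~\ref{lem:F},
\[
\ln Z_{N,T}\ge\int F_T\,\dd\mathbf Q_2-\mathcal H(\mathbf Q_2|\bar\PP)\ge T\Lambda(\Pi_N)-\varpi(\delta)T-C-\mathcal H(\mathbf Q_2|\bar\PP).
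\]
Since $\Lambda$ and $\chi_\ell$ are continuous,
\[
\liminf_N\frac1T\ln Z_{N,T}\ge\Lambda(\Pi)-\varpi(\delta)+h'-\frac1\ell\Big(\int\chi_\ell\,\dd\Pi+C_1\Big).
\]
Let $\ell\to\infty$, $\delta\to0$ and $h'\uparrow h(\Pi)$. \qed

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Under (H), if $T_N/\ln N\to\infty$, then $\limsup_N\frac1{T_N}\ln Z_{N,T_N}\le\mathcal P(\alpha,V)$.
\end{proposition}

No rate of convergence of $\mu_N$ is needed here. The idea is that the states from which the system can remain near a given trajectory form a thin set in the unstable directions. Gaussian fluctuations are unlikely to hit such a set.

\subsection{Unstable cones}
By (H), we may fix a multiple $t_1$ of $t_0$ and $M\ge1$ such that $A_{t_1}(m)$ expands $E^u(m)$ by at least $M+3$ and has norm at most $M$ on $\ker Q(m)$.

Let $J_t(m)$ be the Jacobian of $A_t(m):E^u(m)\to E^u(m_t)$, with $J_t=1$ if $E^u=\{0\}$. Then $\ln J_t$ is continuous, additive along orbits, and bounded in absolute value by $C(1+t)$. It is nonnegative when $t$ is a multiple of $t_1$. We have $\sigma_j(A_t|_{H_0})\le C\sigma_j(A_t|_{E^u})+C_\eps e^{\eps t}$. Lemma~\ref{lem:sv}(a) therefore gives $\chi_t\le\ln J_t+o(t)$ on $\R$, so that
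\begin{equation}\label{eq:lamJ}
\lambda^+(\Pi)\le\frac1t\int\ln J_t\,\dd\Pi,\qquad\Pi\in\mathcal I_\mu,\ t\in\mathbb N.
\end{equation}

For $m\in\R$ and $\eta\in H_0$, set
\[
\Theta_m(\eta)=\big(\|Q(m)\eta\|-\|(1-Q(m))\eta\|\big)_+.
\]
This is a $C$-Lipschitz function of $\eta$.

\begin{lemma}\label{lem:cone}
Let $\delta$ be small, and let $m,m'\in\R$ satisfy $\|m'-\Phi_{t_1}m\|\le4\delta$. If $y,\tilde y\in\Y$ have the same disorder marginal and lie within $2\delta$ of $m$, then
\[
\Theta_m(y-\tilde y)\le\tfrac12\Theta_{m'}(\Phi_{t_1}y-\Phi_{t_1}\tilde y).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Let $\eta=y-\tilde y$. We may assume $\Theta_m(\eta)>0$, so that $\|\eta\|\le2\|Q(m)\eta\|$. Then $\Theta_{m_{t_1}}(A_{t_1}(m)\eta)\ge3\|Q(m)\eta\|$. Now replace $m_{t_1}$ by $m'$, and $A_{t_1}(m)\eta$ by $\Phi_{t_1}y-\Phi_{t_1}\tilde y$. By continuity of $Q$ and Lemma~\ref{lem:flow}(a), the error is $o_\delta(1)\|\eta\|$.
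\end{proof}

From now on, $\ell$ is a multiple of $t_1$. Let $k_1$ be the maximal rank of $Q$.

\begin{lemma}\label{lem:thin}
Fix a small $\delta$, a constant $C_2$ and $q>1$. For every $\ell$ there is $\rho>0$ such that the following holds for large $N$. Let $m,m'\in\R$ satisfy $\|m'-m_\ell\|\le5\delta$, and let $\|L_0-m\|\le\rho$. Let $\mathcal S\subset\Y_{\mu_N}$ be closed, with $\Theta_{m'}\le C_2\ell^2/\sqrt N$ on $\mathcal S-\mathcal S$. Then
\[
\PP(L_\ell\in\mathcal S)\le C_q\big(\ell^{2k_1}/J_\ell(m)\big)^{1/q}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $B$ be the $1$-neighborhood in $H_0$ of $\sqrt N(\mathcal S-\Phi_\ell L_0)$. Then $\Theta_{m'}\le C\ell^2$ on $B-B$.

For a large constant $C'$, choose a maximal family $a_1,\dots,a_n$ in the unit ball of $E^u(m)$ such that $\|A_\ell(m)(a_i-a_j)\|\ge C'\ell^2$ for $i\ne j$. Comparing volumes gives $n\ge J_\ell(m)(C'\ell^2)^{-k_1}$. Put $v_i=(A_\ell(m)-U_\ell(m))a_i$. The vector $A_\ell(m)(a_i-a_j)$ lies in $E^u(m_\ell)$, and $Q(m')$ is close to $Q(m_\ell)$. Hence
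\[
\Theta_{m'}(v_i-v_j)\ge\tfrac12C'\ell^2-C,\qquad i\ne j.
\]
If $C'$ is large enough, the sets $B+v_i$ are therefore disjoint. Lemma~\ref{lem:shift} yields $n\,\gamma_\ell^m(B)^q\le C_q$. By Lemma~\ref{lem:clt}, for small $\rho$ and large $N$ we have $\PP(L_\ell\in\mathcal S)\le\gamma_\ell^m(B)+1/\max_\R J_\ell$.
\end{proof}

\subsection{The probability of an itinerary}
Let $d_\ell(m,m')=\max_{t\le\ell}\|\Phi_tm-\Phi_tm'\|$. For $\underline w=(w_0,\dots,w_{n-1})\in\R^n$, let $E(\underline w)$ be the event that, for every $i<n$:
\begin{enumerate}
\item[(E1)] some $m\in\R$ satisfies $\|L_{i\ell}-m\|\le\rho$ and $d_\ell(m,w_i)\le\delta$;
\item[(E2)] $\sup_{t\le\ell}\|L_{i\ell+t}-\Phi_tw_i\|\le2\delta$.
\end{enumerate}

\begin{lemma}\label{lem:tubeup}
Let $\eps\in(0,1)$. Choose, in this order, $\delta$ small, $\ell$ large, $\rho$ small and $N$ large. Then, for all $n$, all $\underline w$ and all initial conditions,
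\[
\PP(E(\underline w))\le N^{C\ell}\prod_{i<n}\frac{e^{C\eps\ell}}{J_\ell(w_i)}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tubeup}]
We may assume $\|w_{i+1}-\Phi_\ell w_i\|\le4\delta$, since the event is empty otherwise. Put $p=\ell/t_1$, and put $m^j=\Phi_{(j-ip)t_1}w_i$ for $ip\le j<(i+1)p$. Let $n'=n-1-\lceil\log_2N\rceil$. If $n'\le0$, the bound is trivial.

\emph{Step 1: thin sets.} For $1\le i\le n'$, consider the sequences $(y_j)_{ip\le j<np}$ in $\Y_{\mu_N}$ such that
\[
\|y_j-m^j\|\le2\delta\ \text{ for all }j,\qquad\sum_{j=ip}^{np-2}2^{-(j-ip)}\|y_{j+1}-\Phi_{t_1}y_j\|\le\frac{\ell^2}{\sqrt N}.
\]
Let $\mathcal S_i$ be the set of their first terms. It is deterministic and closed. Take two such sequences, and denote their one-step errors by $e_j$ and $\tilde e_j$. Lemma~\ref{lem:cone} gives
\[
\Theta_{m^j}(y_j-\tilde y_j)\le\tfrac12\Theta_{m^{j+1}}(y_{j+1}-\tilde y_{j+1})+C(e_j+\tilde e_j).
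\]
Iterate this inequality. There are at least $\log_2N$ steps, so the terminal term contributes at most $C/N$. Hence $\Theta_{w_i}\le C_2\ell^2/\sqrt N$ on $\mathcal S_i-\mathcal S_i$.

Apply Lemma~\ref{lem:thin} with $q=1+\eps$. For small $\delta$, uniform continuity of $\ln J_{t_1}$ shows that $|\ln J_\ell(m)-\ln J_\ell(w)|\le\eps\ell$ whenever $d_\ell(m,w)\le\delta$. Also $J_\ell\le e^{C\ell}$. So for large $\ell$, whenever (E1) holds at the index $i-1$,
\begin{equation}\label{eq:onestep}
\PP\big(L_{i\ell}\in\mathcal S_i\mid\underline x_{(i-1)\ell}\big)\le e^{C\eps\ell}/J_\ell(w_{i-1}).
\end{equation}

\emph{Step 2: few indices are bad.} Call an index $1\le i\le n'$ \emph{bad} if $L_{i\ell}\notin\mathcal S_i$. Let
\[
W=\sqrt N\sum_{j<np}\|L_{(j+1)t_1}-\Phi_{t_1}L_{jt_1}\|.
\]
On $E(\underline w)$, the sequence $y_j=L_{jt_1}$ violates the bound on the weighted sum at each bad index. Summing over these indices shows that their number is at most $2W/\ell^2$. Lemma~\ref{lem:clt} and the Markov property give $\EE e^W\le e^{Cn\ell}$. Thus the probability of $E(\underline w)$ with more than $\eps n$ bad indices is at most $\exp(Cn\ell-\eps n\ell^2/2)$. For large $\ell$ this is less than $\prod_iJ_\ell(w_i)^{-1}$.

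\emph{Step 3: conclusion.} There are at most $2^n\le e^{\eps n\ell}$ choices for the set of bad indices. For each choice with at most $\eps n$ elements, apply \eqref{eq:onestep} at all the other indices, using the Markov property. At most $\eps n+\log_2N+2$ factors $J_\ell^{-1}$ are then missing, and each is at least $e^{-C\ell}$.
\end{proof}

\subsection{Summing over itineraries}
The next lemma does not use (H).

\begin{lemma}\label{lem:chain}
For every integer $\ell\ge1$ and every $\rho>0$, there are $\rho'>0$ and $n_0$ with the following property. If $\|\nu-\mu\|\le\rho'$, then every $\rho'$-pseudo-orbit of $\Phi_\ell$ in $\Y_\nu$ has at most $n_0$ terms at distance at least $\rho$ from $\R_\mu$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Otherwise, by compactness, there are pseudo-orbits in spaces $\Y_{\nu_k}$, with $\nu_k\to\mu$ and errors tending to $0$, whose two endpoints converge to the same point $m\notin\R_\mu$. By compactness again, the distance from points of $\Y_{\nu_k}$ to $\Y_\mu$ tends to $0$ uniformly. Replace the endpoints by $m$, and the other terms by nearest points of $\Y_\mu$. This shows that $m$ is chain recurrent, a contradiction.
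\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By \eqref{eq:add}, $Z_{N,T}$ is submultiplicative in $T$. Cutting $[0,T]$ into equal pieces if necessary, we may assume $\ln N\ll T\le N^{1/3}$. Fix $\eps,\delta,\ell,\rho$ as in Lemma~\ref{lem:tubeup}, with $\varpi(2\delta)\le\eps$. Up to a factor $e^{C\ell}$, we may also assume $T=n\ell$.

Let $\mathcal W_\ell$ be a maximal $\delta$-separated subset of $(\R,d_\ell)$, and set
\[
\Sigma_\ell=\sum_{w\in\mathcal W_\ell}e^{F_\ell(w)}/J_\ell(w)\ \ge e^{-C\ell}.
\]
Decrease $\rho$ so that $\|y-m\|\le\rho$ implies $d_\ell(y,m)\le\delta/2$. Take $\rho'\le\delta/2$ and $n_0$ from Lemma~\ref{lem:chain}. Let $G$ be the event that $\|L_{i\ell+t}-\Phi_tL_{i\ell}\|\le\rho'$ for all $i<n$ and $t\le\ell$. By Lemma~\ref{lem:clt},
\[
\EE\big[e^{F_T(L)};G^c\big]\le C_\ell\,n\,e^{CT-\rho'\sqrt N}.
\]
This is superexponentially small at speed $T$.

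On $G$, all indices $i$ with at most $n_0$ exceptions satisfy (E1) and (E2) for some $w_i\in\mathcal W_\ell$. For such an index, $F_\ell(L_{i\ell+\cdot})\le F_\ell(w_i)+\eps\ell$. Sum over the exceptional indices and over the $w_i$. Use \eqref{eq:add}, and apply Lemma~\ref{lem:tubeup} to each of the at most $n_0+1$ stretches between exceptions. We obtain
\[
\EE\big[e^{F_T(L)};G\big]\le(n+1)^{n_0}N^{C\ell(n_0+1)}e^{C\eps T}\,\Sigma_\ell^{\,n}.
\]
Since $T\gg\ln N$, for every large $\ell$ we have
\begin{equation}\label{eq:sigma}
\limsup_N\frac1T\ln Z_{N,T}\le\frac1\ell\ln\Sigma_\ell+C\eps.
\end{equation}

We now use the variational principle (\cite[Th.~9.10]{Wal}, applied to $\Phi_1$). It implies that, for every continuous $\varphi$ on $\R$,
\[
\limsup_{\ell\to\infty}\frac1\ell\ln\sum_{w\in\mathcal W_\ell}e^{\int_0^\ell\varphi(\Phi_tw)\dd t}\le\sup_{\Pi\in\mathcal I_\mu}\Big\{h(\Pi)+\int\varphi\,\dd\Pi\Big\}.
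\]
Take $\varphi=(F_\tau-\ln J_\tau)/\tau$, with $\tau$ an integer. Cut $[0,\ell]$ into intervals of length $\tau$ and average over the position of the cuts. Then \eqref{eq:add} gives
\[
F_\ell-\ln J_\ell\le\int_0^\ell\varphi\circ\Phi_t\,\dd t+C\ell/\tau+C\tau.
\]
By Lemma~\ref{lem:F} and \eqref{eq:lamJ}, $\int\varphi\,\dd\Pi\le\Lambda(\Pi)-\lambda^+(\Pi)+C/\tau$. Letting $\ell\to\infty$, then $\tau\to\infty$, then $\eps\to0$ in \eqref{eq:sigma} concludes the proof.
\end{proof}

\section{Large deviations of the velocity}\label{sec:ldp}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Propositions~\ref{prop:lower} and~\ref{prop:upper} with Lemmas~\ref{lem:red} and~\ref{lem:pers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ldp}]
The only consequence of the assumptions that we use is \eqref{eq:main} for $V=0$, along every sequence of initial conditions and every $T_N\gg N$. Let $I$ be the Legendre transform of the finite convex function $\mathcal P=\mathcal P(\cdot,0)$. The G\"artner-Ellis theorem \cite[Th.~2.3.6]{DZ} gives the upper bound. It also gives the local lower bound, uniformly in the initial condition, at each point of
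\[
\mathcal D=\{\nabla\mathcal P(\alpha):\ \mathcal P\text{ is differentiable at }\alpha\}.
\]
Points of differentiability are dense, so $\mathcal P(\alpha)=\sup_{v\in\mathcal D}\{\alpha\cdot v-I(v)\}$. Hence $I$ is the closed convex envelope of its restriction to $\mathcal D$. Any pair $(v,I(v))$ is thus a limit of finite convex combinations $\sum_jp_j(v^j,I(v^j))$ with $v^j\in\mathcal D$. Impose a velocity close to $v^j$ on successive intervals of length $p_jT_N$. The Markov property gives the lower bound at $v$.

It remains to identify $I$. The right side of \eqref{eq:rate} has Legendre transform $\mathcal P$. It is convex, because $h$, $\lambda^+$ and $\Lambda_{\alpha,0}$ are affine in $\Pi$. It is bounded below by $-\mathcal P(0)=0$. It is finite, because $\Lambda_{\alpha,0}\ge|\alpha|^2/2-C|\alpha|$. It is therefore continuous, and equals $I$.
\end{proof}

\section{The Kuramoto model}\label{sec:kur}

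\subsection{The chain recurrent set}
Passing to a rotating frame, we assume $\bar\omega=0$. We need the following facts on the equation without disorder, for $K>1$ \cite[\S\S1.2--1.4 and (2.4)]{BGP}.
\begin{itemize}
\item The stationary states are $u$ and the rotations of $q(x)\propto e^{2Kr_K\cos x}$, where $r_K=z(q)$ satisfies $r_K^2>1-1/K$.
\item Solutions are smooth and positive for $t>0$. The free energy $\mathcal F(m)=\frac12\int m\ln m-\frac K2|z(m)|^2$ decreases strictly along them, except at stationary states.
\item The linearization at $q$ is self-adjoint in a weighted $H^{-1}$ space. It has the simple eigenvalue $0$, with eigenfunction $q'$, and the rest of its spectrum is negative.
\end{itemize}
The persistence of the circle of synchronized states under small frequencies is due to \cite{GLP}. We need a version for weak neighborhoods. Write $\mathsf R_\theta$ for the rotation of phases by $\theta$.

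\begin{proposition}\label{prop:kur}
For $\nu$ near $\delta_0$, there are $q_\nu\in\Y_\nu$ and $c_\nu\in\mathbb R$, continuous in $\nu$, such that $q_{\delta_0}=q\otimes\delta_0$, $\Phi_tq_\nu=\mathsf R_{c_\nu t}q_\nu$, and
\[
\R_\nu=\{u\otimes\nu\}\cup\{\mathsf R_\theta q_\nu:\theta\in\mathbb T\}.
\]
Assumption (H) holds, with $Q=0$ on the circle. The sum $\lambda_0$ of the positive exponents at $u\otimes\nu$ tends to $K-1$ as $\nu\to\delta_0$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:kur}]
\emph{Step 1: localization.} The function $f=\mathcal F\circ\Phi_1$ is continuous on $\Y_{\delta_0}$. Suppose that $\Phi_1m$ is not stationary. Choose $a\in(f(\Phi_1m),f(m))$ different from the two stationary values of $\mathcal F$. Then $\Phi_1$ maps $\{f\le a\}$ into a compact subset of $\{f<a\}$. Fine pseudo-orbits from $m$ therefore cannot return to $m$. Since $\Phi_1\R_{\delta_0}=\R_{\delta_0}$, this set consists exactly of the stationary states.

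By Lemma~\ref{lem:chain}, for $\nu$ near $\delta_0$, the set $\R_\nu$ lies in a small neighborhood of $\R_{\delta_0}$. It is a union of two-sided orbits. Each of them stays either near $u\otimes\delta_0$ or near the circle.

\emph{Step 2: spectra.} Linearize at $p\otimes\delta_0$, with $p\in\{u,q\}$. By Lemma~\ref{lem:flow}, the spectrum of $A_{t_0}$ on $H_0$ outside the disc of radius $\frac18$ consists of isolated eigenvalues of finite multiplicity. By Duhamel's formula, $A_t-U_t$ takes its values in the invariant subspace of distributions of the form $\eta\otimes\delta_0$. On the quotient by this subspace, $A_{t_0}$ has norm at most $\frac18$.

The corresponding generalized eigenvectors are therefore those of the problem without disorder, and they are smooth by parabolic regularity. At $q\otimes\delta_0$, the only eigenvalue of modulus at least $1$ is the simple eigenvalue $1$. At $u\otimes\delta_0$, Fourier series show that it is the double eigenvalue $e^{t_0(K-1)/2}$.

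\emph{Step 3: incoherence.} Each $u\otimes\nu$ is stationary. Perturbation of the spectrum gives (H) at this point, and gives $\lambda_0\to K-1$. Along a two-sided orbit staying near it, $\eta_j=m_{jt_0}-u\otimes\nu$ satisfies
\[
\eta_{j+1}=A_{t_0}(u\otimes\delta_0)\eta_j+e_j,\qquad\|e_j\|\le o(1)\|\eta_j\|,
\]
where $o(1)$ is small with the size of the neighborhood. Hyperbolicity gives $\sup_j\|\eta_j\|\le C\sup_j\|e_j\|$. Hence $\eta\equiv0$.

\emph{Step 4: the wave.} Near $q\otimes\delta_0$, let $\Psi_tm$ be the rotation of $\Phi_tm$ whose order parameter is real and positive. For $t>0$, the map $\Phi_t$ is $C^1$ with values in $\{\eta\in H:\partial_x\eta\in H\}$, by parabolic smoothing \cite[Ch.~3]{Hen}. Hence $\Psi_t$ is $C^1$. Its derivative at $q\otimes\delta_0$ is $A_t$, followed by a projection with kernel spanned by $q'\otimes\delta_0$. By Step 2, we can fix $t$ such that this derivative has norm at most $\frac14$ on $H_0$.

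Fix a small radius. For $\nu$ near $\delta_0$, the map $\Psi_t$ is a $\frac12$-contraction of the ball of that radius around $q\otimes\nu$ in $\Y_\nu$, and maps it into a smaller concentric ball. Its fixed point $q_\nu$ is continuous in $\nu$. By rotation invariance, $\Psi_{t'}$ commutes with $\Psi_t$. It therefore fixes $q_\nu$ for small $t'$, so $q_\nu$ generates a rotating wave. By contraction, every two-sided orbit that stays near the circle lies on this wave.

Finally, $\mathsf R_{-c_\nu t}A_t(q_\nu)$ fixes $\partial_xq_\nu$ and has spectral radius at most $\frac12$ modulo that vector. Its powers are bounded, which gives (H) with $Q=0$.
\end{proof}

\subsection{One oscillator in the wave}
Let $c=c_\mu$, $r=z(q_\mu)$ and $\tilde\omega=\omega_1-c$. In the frame of the wave, the test particle has drift $g(x)=\tilde\omega-Kr\sin x$. For every invariant measure on the circle, $\Lambda_{\alpha,0}$ therefore equals $\Lambda_{\rm s}(\alpha)=c\alpha+E$, where $E$ is the principal periodic eigenvalue of $\frac12(\partial+\alpha)^2+g(\partial+\alpha)$.

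\begin{lemma}\label{lem:D}
With $\kappa=\alpha+\tilde\omega$, one has $\Lambda_{\rm s}(\alpha)=\alpha\omega_1+\alpha^2/2-D(\kappa)$. The function $D$ is smooth and even, with $D(\tilde\omega)=0$. It satisfies $0<D'(\kappa)<\kappa$ for $\kappa>0$, and $D(\kappa)\to K^2r^2/4$ as $\kappa\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
By definition, $D=\frac12(\kappa^2-\tilde\omega^2)-E$, and $E=0$ when $\alpha=0$. Conjugating by $e^{Kr\cos x}$ shows that $2E$ is the principal eigenvalue of $(\partial+\kappa)^2-g'-g^2$. It is simple, hence smooth in $\kappa$. Taking adjoints shows that it is even.

For $\kappa>0$, the positive eigenfunctions $\phi_\pm$ for $\pm\kappa$ give periodic solutions $w_\pm=\pm\kappa+\phi_\pm'/\phi_\pm$ of
\begin{equation}\label{eq:ric}
w'+w^2=2E+g'+g^2.
\end{equation}
Their means are $\overline{w_\pm}=\pm\kappa$. Distinct solutions do not cross, so $w_+>w_-$. The function $G=1/(w_+-w_-)$ satisfies $G'=(w_++w_-)G$. It is not constant: otherwise $w_+$ would be constant, and so would $g'+g^2$.

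Write a dot for $\partial_\kappa$. Differentiating \eqref{eq:ric} gives $(G\dot w_+)'=2\dot EG-\dot w_+$, hence $2\dot E\,\overline G=1$. Jensen's inequality, used as in \cite{DS}, gives $\overline G>1/(2\kappa)$. Thus $0<\dot E<\kappa$, which is the claim on $D'$.

Averaging \eqref{eq:ric} gives
\[
D=K^2r^2/4-\tfrac12\overline{(w_+-\kappa)^2}.
\]
In particular, $E\to\infty$ with $\kappa$. For large $\kappa$, the derivative of the periodic function $w_+$ would be positive at any zero, so $w_+>0$. At its extrema, $w_+^2=2E+O(1)$. Its oscillation therefore tends to $0$, which gives the limit of $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:kur}}
Take $V=\gamma|z(m)|^2$ with $\gamma\in\mathbb R$, and put $\Lambda_0(\alpha)=\alpha\omega_1+\alpha^2/2-\lambda_0$. By Proposition~\ref{prop:kur}, all invariant measures have zero entropy, and
\begin{equation}\label{eq:Pkur}
\mathcal P(\alpha,V)=\max\{\Lambda_{\rm s}(\alpha)+\gamma r^2,\ \Lambda_0(\alpha)\}.
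\end{equation}
The two values are attained by the uniform measure on the circle and by $\delta_{u\otimes\mu}$. Both measures are persistent, with $\nu_N=\mu_N$. Propositions~\ref{prop:lower} and~\ref{prop:upper} and Lemma~\ref{lem:red} thus give \eqref{eq:main} for every disorder sequence and all initial conditions. The proof of Theorem~\ref{th:ldp} then gives the LDP. Its rate function is the Legendre transform of $\max\{\Lambda_{\rm s},\Lambda_0\}$, which is the announced convex envelope.

We have $\Lambda_{\rm s}-\Lambda_0=\lambda_0-D(\kappa)$. If $K^2r^2\le4\lambda_0$, this is positive by Lemma~\ref{lem:D}, and $I=I_{\rm s}$.

Otherwise, let $v^*$ be the unique positive solution of $D(v^*)=\lambda_0$. Then $\Lambda_{\rm s}$ dominates exactly when $|\kappa|\le v^*$. At $\kappa=\pm v^*$, the slope of $\Lambda_0$ is $c\pm v^*$, and that of $\Lambda_{\rm s}$ is $c\pm v_*$, where
\[
v_*=v^*-D'(v^*)\in(0,v^*).
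\]
Legendre duality gives (1)--(3). For $K\ge4$ we have $K^2r_K^2>K(K-1)\ge4(K-1)$. By continuity, this case then holds throughout a small enough $\mathcal O$.

To prove (4), we claim that for small $\gamma$ there is a bounded family $\alpha_\gamma$ with
\begin{equation}\label{eq:tilt}
\alpha_\gamma v+\gamma r^2\vartheta(v)-\mathcal P(\alpha_\gamma,\gamma|z|^2)=I(v)+O(\gamma^2).
\end{equation}
If $|v-c|\notin[v_*,v^*]$, take for $\alpha_\gamma$ the maximizer that defines $I(v)$. One branch of \eqref{eq:Pkur} dominates strictly there, and \eqref{eq:tilt} is exact.

If $v-c\in[v_*,v^*]$, let $\alpha_\gamma$ solve $D(\kappa)=\lambda_0+\gamma r^2$ with $\kappa>0$. The two branches then coincide, and $\partial_\gamma\alpha_\gamma=r^2/(v^*-v_*)$ at $\gamma=0$. Hence
\[
\partial_\gamma\big(\alpha_\gamma v-\Lambda_0(\alpha_\gamma)\big)\big|_{\gamma=0}=\frac{r^2(v-c-v^*)}{v^*-v_*}=-r^2\vartheta(v).
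\]
This proves \eqref{eq:tilt}. The case $c-v\in[v_*,v^*]$ is symmetric.

Apply Chebyshev's inequality with the tilt \eqref{eq:tilt}, for both signs of $\gamma$. The probability that both events in (4) occur is at most
\[
\exp\big(-T_N\,[\,I(v)+|\gamma|\eta-C_v\gamma^2-C_v\eps+o(1)\,]\big).
\]
By the LDP, the conditioning event has probability at least $\exp(-T_N[I(v)+o(1)])$. Choose $|\gamma|$ small, and then $\eps$ small. \qed

\appendix
\section{Proofs of the finite-time estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
(a) The map $(\eta,\eta')\mapsto b[\eta]\eta'$ is bounded from $H\times H^{-j}$ to $H^{-j}$ for each $j$. The operator $e^{t\Delta/2}\Div$ has norm at most $Ct^{-1/2}$ on $H^{-j}$. Write the equations in mild form. Note that $\eta=\Phi_tm'-\Phi_tm$ solves \eqref{eq:lin} with the extra term $-\Div(b[\eta]\eta)$, and equivalently solves \eqref{eq:lin} with $b[m_t]$ replaced by $b[m'_t]$. The singular Gronwall lemma \cite[\S7.1]{Hen} gives all the claims.

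(b) By duality, consider $\partial_t\phi=\frac12\Delta\phi+b\cdot\nabla\phi$. The time-dependent drift $b$ has all its derivatives in $(x,\omega)$ uniformly bounded. Fix $\omega$. Doeblin's condition contracts the oscillation of $\phi(\cdot,\omega)$ exponentially. With parabolic smoothing, this gives uniform exponential decay in $H^j(\mathbb T^d)$ modulo constants, for $0\le j\le s$.

The derivative $\partial_\omega^k\phi$ solves the same equation, with source terms that are multiples of $\partial_\omega^{k-k'}b\cdot\nabla\partial_\omega^{k'}\phi$, where $|k'|<|k|$. By induction on $|k|$,
\[
\|\partial_\omega^k\phi_t(\cdot,\omega)\|_{H^{s-|k|}/\mathbb R}\le Ce^{-t/C}\sum_{k'\le k}\|\partial_\omega^{k'}\phi_0(\cdot,\omega)\|_{H^{s-|k'|}}.
\]
Squaring and integrating in $\omega$ gives the bound on $H_0$. A complement of $H_0$ consists of the distributions $\eta=u\otimes\zeta$. For these,
\[
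U_t\eta-\eta=-\int_0^tU_{t-r}(m_r)\Div(b[m_r]\eta)\,\dd r.
\]
The divergence is bounded in $H_0$ by $C\|\eta\|$, so the integral is bounded uniformly in $t$.

(c) We have $(A_t-U_t)\eta=-\int_0^tU_{t-r}(m_r)\Div(b[A_r\eta]m_r)\,\dd r$. The set $\Y$ is bounded in $H^{-s+2}$, and $U$ acts boundedly on $H^{-s+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
We follow the Hilbert space method of \cite{FM}. Let $y_t=\Phi_tL_0$. By It\^o's formula,
\[
\dd\xi_t=\big(\tfrac12\Delta\xi_t-\Div(b[L_t]\xi_t+b[\xi_t]y_t)\big)\dd t+\dd M_t,
\]
where $\langle M_t,\phi\rangle=N^{-1/2}\sum_i\int_0^t\nabla\phi(x_{i,r},\omega_i)\cdot\dd B_{i,r}$. The process $M$ is a continuous martingale in $H^{-s+2}$, with quadratic variation at most $Ct$. Hence $\sup_{t\le\tau}\|M_t\|_{H^{-s+2}}$ has Gaussian tails, uniformly in $N$ \cite{KS}. An integration by parts bounds $\int_0^te^{(t-r)\Delta/2}\dd M_r$ in $H$ by $C_\tau$ times this supremum. Gronwall's lemma gives the exponential moment.

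Replacing $b[L_t]$ by $b[y_t]$ changes $\xi_\tau$ by at most $C_\tau N^{-1/2}\sup_{t\le\tau}\|\xi_t\|^2$. We may therefore consider instead
\[
\bar\xi=\int_0^\tau A_{\tau-t}(y_t)\,\dd M_t.
\]
Both $\bar\xi$ and the measures $\gamma_\tau^m$ have uniformly bounded second moments in $H^{-s+1}$. They are thus tight in $H_0$.

The variable $\langle\bar\xi,\phi\rangle$ is the terminal value of a continuous martingale with bracket $\int_0^\tau\langle L_t,|\nabla A_{\tau-t}(y_t)^*\phi|^2\rangle\dd t$. The integrands are bounded in $C^1$. As $N\to\infty$ and $\|L_0-m\|\to0$, the difference between this bracket and \eqref{eq:cov} tends to $0$ in probability, uniformly in $m$. By the martingale central limit theorem, the difference of the characteristic functions tends to $0$. Together with tightness, this proves the lemma.
\end{proof}

\end{document}
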